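\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\Part}{{\mathscr P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Stochastic maximal regularity of diffusions]{The Banach spaces in which diffusions have\\ stochastic maximal regularity}
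\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Banach spaces $X$ and all exponents $p,q\in[1,\infty)$ for which a diffusion has stochastic maximal $L^p$-regularity on $L^q(X)$. Either $p,q>2$ and $X$ is a UMD space with type $2$ in which stochastic convolutions are $R$-bounded, or $p\ge q=2$ and $X$ is isomorphic to a Hilbert space. The answer is the same for every symmetric sub-Markovian semigroup satisfying a mild non-degeneracy condition, in particular for every such semigroup with a heat kernel on a non-atomic measure space. Nothing is assumed about $X$. Thus the UMD property, a standing hypothesis of the theory, is a consequence of the stochastic estimate. As an application we find the exact range of Krylov's estimate for the stochastic heat equation in vector-valued mixed-norm spaces.
\end{abstract}

\maketitle

\section{Introduction}

The $L^p$-theory of parabolic stochastic PDEs rests on the fact that the solution of $dU+AU\,dt=G\,dW$, $U(0)=0$, is more regular than $G$ by half the order of $A$:
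\begin{equation}\label{eq:intro}
\E\|A^{1/2}U\|_{L^p(\R_+;Y)}^p\le C^p\,\E\|G\|_{L^p(\R_+;Y)}^p .
\end{equation}
This estimate is called stochastic maximal $L^p$-regularity; see \cite{AV} for its use in non-linear problems. It goes back to Krylov \cite{Kry94,Kry00} for the Laplacian on $Y=L^q(\R^d)$. Van Neerven, Veraar and Weis \cite{NVW12,NVWsurvey} proved it for every operator with a bounded $H^\infty$-calculus of angle less than $\pi/2$, under two hypotheses on $Y$. The first is that $Y$ is a UMD space with type $2$. The second, now called $(S_p)$, is the $R$-boundedness of a family of stochastic convolutions with scalar kernels.

The second hypothesis was analysed in \cite{NVW15}, which is the starting point of this paper. There it was related to the Hardy--Littlewood property of Banach lattices and shown to fail in $\ell^2(\ell^4)$. Recently Lorist, van Neerven, Veraar and Weis \cite{LNVW} showed that \eqref{eq:intro} itself can fail in that space. They also proved that, \emph{within the class of UMD spaces $X$ with type $2$}, condition $(S_p)$ is necessary for two operators: a diagonal multiplier on $\Rad(X)$, and the Laplacian on $L^q(\R^d;X)$ with $q>2$. In spaces satisfying $(S_p)$, the operators for which \eqref{eq:intro} holds have been characterised by a square function estimate in \cite{New}.

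These results leave open whether the first hypothesis is necessary. Stochastic integration does not require it, since there is a well-developed theory in spaces with martingale type $2$ \cite{Brz}, and these need not be UMD. They also leave open whether another diffusion operator might admit more spaces than the Laplacian, and what happens at $q=2$.

We answer these three questions. Let $-A$ generate a symmetric sub-Markovian semigroup which is \emph{diffusive} (Definition \ref{def:diff}). This holds whenever the semigroup has a kernel and the measure is non-atomic; no estimate for the kernel is needed. Our main result, Theorem \ref{thm:main}, states that for an arbitrary non-zero Banach space $X$ and arbitrary $p,q\in[1,\infty)$, the estimate \eqref{eq:intro} holds in $Y=L^q(X)$ if and only if
\begin{enumerate}[\rm(a)]
\item $p,q>2$ and $X$ is a UMD space with type $2$ satisfying $(S_p)$, or
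\item $p\ge q=2$ and $X$ is isomorphic to a Hilbert space.
\end{enumerate}

The central step is the necessity of the UMD property (Theorem \ref{thm:UMD}). It is a stochastic counterpart of the theorems of Bourgain \cite{Bou} on the Hilbert transform and of Coulhon and Lamberton \cite{CL} on deterministic maximal regularity. As in \cite{Bou}, the steps of a martingale are placed at widely separated frequencies. Two further ingredients are needed. First, a general semigroup has no characters, and in Section \ref{sec:diff} we construct a substitute for them. Secondly, the integrand at each frequency is made to depend on the random output at the lower frequencies. This feedback turns \eqref{eq:intro} into a two-sided decoupling inequality, of the kind which Garling \cite{Gar} showed to characterise UMD spaces.

The remaining conditions are shown to be necessary in Section \ref{sec:gauss}. Sufficiency is reduced to the theorem of van Neerven, Veraar and Weis in Sections \ref{sec:calc} and \ref{sec:main}. One consequence is that the counterexample of \cite{NVW15} is part of a general phenomenon: $\ell^2(X)$ satisfies $(S_p)$ only if $X$ is isomorphic to a Hilbert space. In the last section we treat mixed norms and find, for instance, that Krylov's estimate fails for the ordinary heat equation in $L^2(\R;L^4(\R))$.

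\section{Preliminaries}

Banach spaces are real and are complexified when spectral theory is used. We fix a real Brownian motion $W$ on a filtered probability space $(\Omega,\P)$. The letters $r_k$ and $\gamma_k$ denote independent Rademacher and standard Gaussian variables, and $D_N=\{-1,1\}^N$ carries the uniform probability measure.

\subsection{Random sums} (See \cite{HNVW2}).
We use freely the Kahane--Khintchine inequalities, the contraction principle, and the basic facts on type, cotype and $R$-boundedness. We also use \emph{covariance domination}: if $\xi,\xi'$ are centred Gaussian vectors in $X$ and $\E\langle\xi,x^*\rangle^2\le\E\langle\xi',x^*\rangle^2$ for all $x^*\in X^*$, then $\E\|\xi\|^p\le\E\|\xi'\|^p$ for $p\ge1$.

\subsection{The UMD property} (See \cite[Chapter 4]{HNVW1}).
The UMD constant $\beta_{2,X}$ can be computed on Paley--Walsh martingales. Write $(\e,\e')$ for the points of $D_N\times D_N$. Functions $v_1,\dots,v_N:D_N\times D_N\to X$ are called \emph{predictable} if $v_k$ depends only on the coordinates $\e_i,\e_i'$ with $i<k$. The next lemma is an instance of Burkholder's extrapolation method \cite{Bur}.

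\begin{lemma}\label{lem:extra}
Suppose that for all $N$ and all predictable $X$-valued $v_1,\dots,v_N$,
\begin{equation}\label{eq:dec}
\Big\|\sum_{k=1}^N\e_k'v_k\Big\|_{L^1(D_N\times D_N;X)}\le K\Big\|\sum_{k=1}^N\e_kv_k\Big\|_{L^\infty(D_N\times D_N;X)}.
\end{equation}
Then $X$ is a UMD space, and $\beta_{2,X}\le CK^2$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume $X\neq0$, so that $K\ge1$. Let $f_n=\sum_{k\le n}\e_kv_k$ and $g_n=\sum_{k\le n}\e'_kv_k$, with maximal functions $f^*$ and $g^*$. Put $\delta=1/(64K)$ and $v_{N+1}=0$. For $\lambda>0$ define, with $\min\emptyset=\infty$,
\[
\nu=\min\{n:\|g_n\|>\lambda\},\qquad
\tau=\min\{n\ge0:\|f_n\|>\delta\lambda\ \text{or}\ \|v_{n+1}\|>2\delta\lambda\}.
\]
Let $\tilde f,\tilde g$ be the martingales associated with the predictable functions $\one_{\{\nu<k\le\tau\}}v_k$. Then $\|\tilde f_N\|\le4\delta\lambda$. Freeze the first $n$ pairs of coordinates at a point where $\nu=n$, and apply \eqref{eq:dec} and Doob's weak type inequality in the remaining ones. This gives
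\[\P(\tilde g^*>\lambda/2)\le8K\delta\,\P(\nu<\infty)=\tfrac18\P(g^*>\lambda).\]
On $\{g^*>2\lambda,\ f^*\le\delta\lambda\}$ we have $\tau=\infty$ and $\tilde g^*>\lambda-2\delta\lambda>\lambda/2$. Hence
\[\P(g^*>2\lambda)\le\tfrac18\P(g^*>\lambda)+\P(f^*>\delta\lambda).\]
Integrating against $2\lambda\,d\lambda$ and using Doob's inequality, we get $\|g_N\|_2\le CK\|f_N\|_2$.

Now let $u_k:D_N\to X$ depend only on the first $k-1$ coordinates, and let $\alpha_k=\pm1$. Two applications of the last inequality give
\begin{align*}
\Big\|\sum_k\alpha_k\e'_ku_k(\e')\Big\|_2&\le CK\Big\|\sum_k\alpha_k\e_ku_k(\e')\Big\|_2\\
&=CK\Big\|\sum_k\e_k'u_k(\e)\Big\|_2\le C^2K^2\Big\|\sum_k\e_ku_k(\e)\Big\|_2. \qedhere
\end{align*}
\end{proof}

\subsection{Condition $(S_p)$} (See \cite{LNVW,NVW15}).
Let $Y$ be a UMD space with type $2$ and let $p\in[2,\infty)$. Then $Y$ satisfies $(S_p)$ if the operators
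\[G\mapsto\Big(t\mapsto\delta^{-1/2}\int_{(t-\delta)\vee0}^tG\,dW\Big),\qquad\delta>0,\]
are $R$-bounded on the space of progressively measurable processes in $L^p(\R_+\times\Omega;Y)$. An operator on $Y$ has \emph{stochastic maximal $L^p$-regularity} if \eqref{eq:intro} holds for all such processes. By the It\^o isomorphism in UMD spaces, it is enough to check this for deterministic $G$ \cite[Section 2.2]{LNVW}. We write $\Rad^p(Y)$ for the closure in $L^p$ of the finite sums $\sum_nr_ny_n$.

\begin{proposition}\label{prop:known}
Let $Y$ be a UMD space with type $2$ and let $p\in[2,\infty)$.
\begin{enumerate}[\rm(1)]
\item If $Y$ satisfies $(S_p)$, then every injective sectorial operator on $Y$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$ has stochastic maximal $L^p$-regularity.
\item $Y$ satisfies $(S_p)$ if and only if the operator $\sum_nr_ny_n\mapsto\sum_n2^nr_ny_n$ on $\Rad^p(Y)$ has stochastic maximal $L^p$-regularity.
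\item Condition $(S_p)$ is independent of $p\in(2,\infty)$. Hilbert spaces satisfy it for all $p\in[2,\infty)$.
\end{enumerate}
\end{proposition}

Part (1) and the statement on Hilbert spaces are from \cite{NVW12,NVWsurvey}. The other statements are proved in \cite[Section 4]{LNVW}, where the independence of $p$ is deduced from \cite{LV}. We record a consequence for $p,q\in(2,\infty)$:
\begin{equation}\label{eq:Fubini}
Y\text{ satisfies }(S_p)\quad\Longrightarrow\quad L^q(\mu;Y)\text{ satisfies }(S_p).
\end{equation}
For $p=q$ this follows from Fubini's theorem, and the general case follows from (3).

\subsection{Symmetric sub-Markovian semigroups}\label{ss:sg} (See \cite{Cow,Ste}).
Let $(\O,\mu)$ be a $\sigma$-finite measure space. A \emph{symmetric sub-Markovian semigroup} is a $C_0$-semigroup $T_t=e^{-tA}$ of self-adjoint, positivity preserving operators on $L^2(\O)$ which are contractive on every $L^r(\O)$, $1\le r\le\infty$. For $f\in L^2(\O)$ put
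\[Jf(t)=A^{1/2}T_tf,\qquad\sigma(f)=\Big(\int_0^\infty|Jf(t)|^2\,dt\Big)^{1/2}.\]
Let $P$ be the orthogonal projection onto the kernel of $A$. The spectral theorem gives
\begin{equation}\label{eq:L2}
\int_b^\infty\|Jf(t)\|_2^2\,dt=\tfrac12\big(\|T_bf\|_2^2-\|Pf\|_2^2\big),\qquad b\ge0.
\end{equation}
By \cite{Cow} and \cite{CDMY} we also have the Littlewood--Paley--Stein inequality
\begin{equation}\label{eq:L4}
\|\sigma(f)\|_4\le C_4\|f\|_4,
\end{equation}
with an absolute constant $C_4$.

Let $X$ be any Banach space. An \emph{elementary process} is a finite sum $G=\sum_jg_jf_j\otimes x_j$, where $g_j$ is a bounded progressively measurable real process, $f_j\in L^1(\O)\cap L^\infty(\O)$, and $x_j\in X$. For such $G$ the process $A^{1/2}U$ in \eqref{eq:intro} is
\[\J G(t)=\sum_j\Big(\int_0^tJf_j(t-s)\,g_j(s)\,dW(s)\Big)\otimes x_j .\]
Only $L^2(\O)$-valued It\^o integrals occur here. Thus, for $I=(0,1)$ or $I=\R_+$, the estimate
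\begin{equation}\label{eq:SMR}
\|\J G\|_{L^p(I\times\Omega;L^q(\O;X))}\le K\|G\|_{L^p(I\times\Omega;L^q(\O;X))}\quad\text{for all elementary }G
\end{equation}
makes sense without any assumption on $X$.

\section{Diffusive semigroups}\label{sec:diff}

\begin{definition}\label{def:diff}
A symmetric sub-Markovian semigroup is called \emph{diffusive} if there is a set $E_0$ of finite measure such that
\[\limsup_{t\downarrow0}\ \sup_{|f|\le\one_{E_0}}\|f-T_tf\|_2>0.\]
\end{definition}

Call a sequence $(\phi_n)$ \emph{rapid} if it is bounded in $L^2(\O)\cap L^\infty(\O)$ and $\|T_t\phi_n\|_2\to0$ for every $t>0$. A rapid sequence is weakly null in $L^2(\O)$, because the functions $T_tf$ are dense. If there is a rapid sequence with $|\phi_n|\le\one_{E_0}$ and $\|\phi_n\|_2\not\to0$, then clearly the semigroup is diffusive.

\begin{example}\label{ex:diff}
(i) Suppose that $\mu\neq0$ is non-atomic and that $T_tf(x)=\int p_t(x,y)f(y)\,d\mu(y)$ for $t>0$. Let $(\phi_n)$ be a Rademacher sequence on a set $E_0$ of finite positive measure. Then $T_t\phi_n\to0$ almost everywhere and $|T_t\phi_n|\le T_t\one_{E_0}$, so the semigroup is diffusive. This covers real symmetric uniformly elliptic operators in divergence form with bounded measurable coefficients on arbitrary open sets, with Dirichlet or Neumann conditions. It also covers Laplace--Beltrami operators, H\"ormander sub-Laplacians, and the usual Laplacians on fractals.

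(ii) The Ornstein--Uhlenbeck semigroup is diffusive in finite and in infinite dimensions. Apply (i) to functions of one coordinate.

(iii) The semigroup of a symmetric L\'evy process on $\R^d$ with unbounded symbol $a$ is diffusive. Indeed, let $a(\xi_n)\to\infty$. As $\sqrt a$ is subadditive, $a(\xi\pm\xi_n)\to\infty$ for every $\xi$. By Plancherel's theorem, $\one_{[0,1]^d}(x)\cos(\xi_n\cdot x)$ is a rapid sequence.
\end{example}

Along a rapid sequence, multiplication by a fixed function asymptotically commutes with $J$.

\begin{lemma}\label{lem:comm}
Let $(\phi_n)$ be rapid and let $v\in L^2(\O)\cap L^\infty(\O)$. Then $(v\phi_n)$ is rapid and
\[\|J(v\phi_n)-vJ\phi_n\|_{L^2(\R_+\times\O)}\to0.\]
In particular, $\|\sigma(v\phi_n)-|v|\sigma(\phi_n)\|_2\to0$.
\end{lemma}

\begin{proof}
Assume $|\phi_n|\le1$. We have $T_\delta v\to v$ in $L^2$ and in $L^4$ as $\delta\downarrow0$. By \eqref{eq:L2} and \eqref{eq:L4}, the difference $w=v-T_\delta v$ satisfies
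\[\|J(w\phi_n)\|_{L^2(\R_+\times\O)}\le\|w\|_2,\qquad\|wJ\phi_n\|_{L^2(\R_+\times\O)}\le C_4\|w\|_4\|\phi_n\|_4 .\]
We may therefore replace $v$ by $T_\delta v$, which is bounded and lies in the domain of $A$. Constants below do not depend on $n$ or $t$.

Put $F_n(t)=T_t(v\phi_n)-vT_t\phi_n$. For each constant $c$, positivity and the Cauchy--Schwarz inequality give, almost everywhere,
\[|T_t(v\phi_n)-cT_t\phi_n|^2\le T_t\big((v-c)^2\big)\le T_t(v^2)-2cT_tv+c^2 .\]
Off a single null set this holds for all rational $c$, hence for all real $c$. Taking $c=v(x)$ and integrating, we obtain
\[\|F_n(t)\|_2^2\le2\langle v-T_tv,v\rangle\le2t\langle Av,v\rangle .\]
Thus $\limsup_n\|T_t(v\phi_n)\|_2\le\limsup_n\|T_s(v\phi_n)\|_2\le Cs^{1/2}$ for all $0<s<t$, so $(v\phi_n)$ is rapid.

The spectral theorem gives $\|F_n'(t)\|_2\le C/t$ and $\|F_n''(t)\|_2\le C/t^2$. For $t\le1$, Taylor's formula with step $h=t^{5/4}$ yields
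\[\|F_n'(t)\|_2\le Ch^{-1}t^{1/2}+Cht^{-2}\le 2Ct^{-3/4}.\]
Hence $\|F_n'(t)\|_2\le Ct^{-3/4}$ for all $t>0$. Since $A^{1/2}T_t=\pi^{-1/2}\int_0^\infty AT_{t+s}\,s^{-1/2}\,ds$, it follows that
\begin{equation}\label{eq:comm}
\|J(v\phi_n)(t)-vJ\phi_n(t)\|_2\le C\int_0^\infty(t+s)^{-3/4}s^{-1/2}\,ds=C't^{-1/4}.
\end{equation}
This bound is square integrable near $0$. On $(b,\infty)\times\O$ with $b>0$, both $J(v\phi_n)$ and $vJ\phi_n$ tend to $0$ in $L^2$ by \eqref{eq:L2}.
\end{proof}

The next lemma provides our substitute for characters of high frequency.

\begin{lemma}\label{lem:signs}
Let the semigroup be diffusive. There are a set $E$ with $0<\mu(E)<\infty$, a rapid sequence with $|\phi_n|=\one_E$, and a function $\bar\sigma\in L^2(E)$ such that, with $\sigma_n=\sigma(\phi_n)$,
\[\phi_n\to0,\qquad\phi_n\sigma_n\to0,\qquad\sigma_n\to\bar\sigma\qquad\text{weakly in }L^2(E).\]
Moreover, $\bar\sigma\ge c_0$ on $E$ for an absolute constant $c_0>0$.
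\end{lemma}

\begin{proof}
\emph{Step 1.} Choose $t_n\downarrow0$ and $|f_n|\le\one_{E_0}$ with $\inf_n\|f_n-T_{t_n}f_n\|_2>0$. The sequence $f_n-T_{t_n}f_n$ is rapid, as $\|T_t(I-T_{t_n})\|_{L^2\to L^2}\le t_n/t$. Outside $E_0$ it is dominated by $T_{t_n}\one_{E_0}$, which tends to $0$ in $L^2(\O\setminus E_0)$. Therefore $\psi_n=\frac12\one_{E_0}(f_n-T_{t_n}f_n)$ is rapid, $|\psi_n|\le1$, and $\liminf_n\|\psi_n\|_2>0$. After passing to a subsequence, $\psi_n^2$ converges weakly to some $\rho\neq0$. Choose $\delta>0$ such that $E=\{\rho\ge\delta\}$ has positive measure.

\emph{Step 2.} Let $m$ be the supremum of $\limsup_n\|\phi_n\|_2^2$ over all rapid sequences with $|\phi_n|\le\one_E$. Choose $|\phi_n|\le\one_E$ with $\|T_{1/n}\phi_n\|_2\le1/n$ and $\|\phi_n\|_2^2\ge m-1/n$, and put $v_n=\one_E-|\phi_n|$. For fixed $n$ the sequence $(v_n\psi_j)_j$ is rapid by Lemma \ref{lem:comm}, and $\|v_n\psi_j\|_2^2\to\int v_n^2\rho\,d\mu$. Hence for a suitable $j=j(n)$ the function $\phi_n'=\phi_n+v_n\psi_j$ satisfies
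\[|\phi_n'|\le\one_E,\qquad\|T_{1/n}\phi_n'\|_2\le2/n,\qquad\|\phi_n'\|_2^2\ge m+\delta\|v_n\|_2^2-2/n .\]
The definition of $m$ forces $\|v_n\|_2\to0$. Replacing $\phi_n$ by $\one_E\sgn\phi_n$, with $\sgn0=1$, we obtain a rapid sequence with $|\phi_n|=\one_E$.

\emph{Step 3.} Pass to a subsequence such that $\sigma(\phi_j)\to\bar\sigma$ and $\phi_j\sigma(\phi_j)\to\chi$ weakly in $L^2(E)$. By Lemma \ref{lem:comm}, for fixed $n$ the sequence $(\phi_n\phi_j)_j$ is rapid, and as $j\to\infty$,
\[\sigma(\phi_n\phi_j)\to\bar\sigma,\qquad\phi_n\phi_j\,\sigma(\phi_n\phi_j)\to\phi_n\chi\qquad\text{weakly in }L^2(E).\]
Also $\phi_n\chi\to0$ weakly as $n\to\infty$. All these functions lie in a bounded separable set, on which the weak topology is metrisable. So if $j(n)$ grows fast enough, the sequence $\phi_n\phi_{j(n)}$ is rapid and has the three required weak limits. We rename it $(\phi_n)$.

\emph{Step 4.} Let $B\subseteq E$ have positive measure and put $\tau_n=\one_B\sigma(\one_B\phi_n)$. By Lemma \ref{lem:comm}, both $\sigma(\one_B\phi_n)-\tau_n$ and $\tau_n-\one_B\sigma_n$ tend to $0$ in $L^2$. Since $\|Pf\|_2\le\|T_1f\|_2$, \eqref{eq:L2} gives $\|\tau_n\|_2^2\to\mu(B)/2$. By \eqref{eq:L4}, $\|\tau_n\|_4\le C_4\mu(B)^{1/4}$. H\"older's inequality $\|\tau_n\|_2^3\le\|\tau_n\|_1\|\tau_n\|_4^2$ now shows that
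\[\int_B\bar\sigma\,d\mu=\lim_n\|\tau_n\|_1\ge2^{-3/2}C_4^{-2}\mu(B).\qedhere\]
\end{proof}

We fix $E$, $\phi_n$, $\sigma_n$ and $\bar\sigma$ as in this lemma. Note that $E$ contains no atom, because $(\phi_n)$ is weakly null and $|\phi_n|=\one_E$.

Given indices $n_1,\dots,n_N$ and $\e\in D_N$, let
\[E_\e=\{x\in E:\ \phi_{n_k}(x)=\e_k\text{ for all }k\}.\]
For every measurable $B\subseteq E$ and every $k$ we have
\begin{equation}\label{eq:equi}
\mu(B\cap E_\e)\to2^{-N}\mu(B),\qquad\int_{B\cap E_\e}\sigma_{n_k}\,d\mu\to2^{-N}\int_B\bar\sigma\,d\mu
\end{equation}
in the iterated limit $\lim_{n_1\to\infty}\cdots\lim_{n_N\to\infty}$. To see this, expand $\one_{E_\e}=2^{-N}\prod_i(1+\e_i\phi_{n_i})$ on $E$. By Lemma \ref{lem:signs}, the contribution of a non-constant monomial $\prod_{i\in F}\phi_{n_i}$ vanishes once the limit in $n_{\max F}$ has been taken. Thus \eqref{eq:equi} holds to any prescribed accuracy, for finitely many given sets $B$, if each $n_k$ is sufficiently large in terms of its predecessors.

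Finally we localise $J\phi_n$ in time. Functions in $L^2(a,b)$ are extended by zero to $\R$.

\begin{lemma}\label{lem:block}
Let $\Part$ be a finite partition of $E$ and let $b,\eta>0$. For every sufficiently large $n$ there are $a\in(0,b)$ and a simple function $x\mapsto\kappa(\cdot,x)$ from $E$ to the unit sphere of $L^2(a,b)$ with the following property. Let $V(s,\omega,x)$ be a bounded progressively measurable process with values in a Euclidean space $X_0$, constant in $x$ on each set of $\Part$. Then for all $t>0$,
\[\Big\|\J(\phi_nV)(t)-\sigma_n\int_0^t\kappa(t-s,\cdot)V(s,\cdot)\,dW(s)\Big\|_{L^2(\Omega\times E;X_0)}\le\eta\|V\|_\infty .\]
\end{lemma}

\begin{proof}
By the It\^o isometry it suffices to achieve
\[\sum_{B\in\Part}\|J(\one_B\phi_n)-\one_B\sigma_n\kappa\|_{L^2(\R_+\times E)}\le\eta .\]
Let $\delta=\eta/(3\,\#\Part)$. By Lemma \ref{lem:comm} and \eqref{eq:L2}, for large $n$ each of the functions $J(\one_B\phi_n)-\one_BJ\phi_n$ and $\one_{(b,\infty)}J\phi_n$ has $L^2$-norm less than $\delta$. Choose $a>0$ and a simple function $F:E\to L^2(a,b)\setminus\{0\}$ with $\|J\phi_n-F\|_{L^2(\R_+\times E)}<\delta$. Put $\kappa(\cdot,x)=F(x)/\|F(x)\|$. Then, with norms in $L^2(\R_+)$,
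\[\|F(x)-\sigma_n(x)\kappa(\cdot,x)\|=\big|\,\|F(x)\|-\sigma_n(x)\big|\le\|F(x)-J\phi_n(\cdot,x)\|.\]
Each term of the sum is therefore at most $3\delta$.
\end{proof}

\section{Necessity of the UMD property}

For our first main result a local $L^\infty$--$L^1$ estimate is enough.

\begin{theorem}\label{thm:UMD}
Let the semigroup be diffusive and let $X$ be a Banach space. Suppose that for every set $E$ of finite measure there is a constant $K_E$ such that
\begin{equation}\label{eq:weak}
\|\J G\|_{L^1((0,1)\times\Omega\times E;X)}\le K_E\,\mu(E)\,\|G\|_{L^\infty((0,1)\times\Omega\times E;X)}
\end{equation}
for all elementary $G$ vanishing outside $E$. Then $X$ is a UMD space.

In particular, if \eqref{eq:SMR} holds on $(0,1)$ for some $p,q\in[1,\infty)$, then $X$ is a UMD space and $\beta_{2,X}\le CK^2$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
By H\"older's inequality, \eqref{eq:SMR} implies \eqref{eq:weak} with $K_E=K$. Take $E$ from Lemma \ref{lem:signs}. We verify \eqref{eq:dec} with constant $CK_E$.

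Let $v_1,\dots,v_N$ be predictable. Give the span $X_0$ of their values a Euclidean norm $|\cdot|$, which is used only for error terms. Let $\eta>0$. The constants in $O(\eta)$ may depend on $N$, the $v_k$ and $E$, but not on $\eta$, on $t$, or on the choices made below.

\emph{Step 1: The integrand.} We choose successively numbers
\[\tfrac14=a_0>b_1>a_1>\dots>b_N>a_N>0,\]
indices $n_k$, and simple functions $\kappa_k$ from $E$ to the unit sphere of $L^2(a_k,b_k)$. Suppose this has been done for $i<k$. For these $i$ put
\[\zeta_i(t,x)=\int_0^t\kappa_i(t-s,x)\,dW(s),\]
taking progressively measurable versions, and define
\[V_k(t,x)=v_k\big((\phi_{n_i}(x))_{i<k},\,(\sgn\zeta_i(t,x))_{i<k}\big).\]
This process is constant in $x$ on the sets of a finite partition $\Part_k$ of $E$. For $t\ge\frac14$ each $\zeta_i(\cdot,x)$ is a stationary Gaussian process with variance one which is continuous in $L^2(\Omega)$. Its sign is therefore uniformly continuous in probability, and we can choose $b_k<a_{k-1}$ such that
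\begin{equation}\label{eq:slow}
\E|V_k(t,x)-V_k(s,x)|^2\le\eta^2\qquad(x\in E,\ s,t\ge\tfrac14,\ |t-s|\le b_k).
\end{equation}
Next we choose $n_k$, $a_k$ and $\kappa_k$ by Lemma \ref{lem:block}, applied to $\Part_k$, $b_k$ and $\eta$. By \eqref{eq:equi} we may take the successive indices so large that, at the end of the construction,
\begin{equation}\label{eq:equi2}
\Big|\int_{E_\e}\sigma_{n_k}\,d\mu-2^{-N}\int_E\bar\sigma\,d\mu\Big|\le\eta\qquad(\e\in D_N,\ 1\le k\le N).
\end{equation}

The process $G=\sum_k\phi_{n_k}V_k$ is elementary and vanishes outside $E$. Each of its values on $E$ is a value of $\sum_k\e_kv_k$, so
\begin{equation}\label{eq:input}
\|G\|_\infty\le\Big\|\sum_k\e_kv_k\Big\|_\infty .
\end{equation}

\emph{Step 2: The solution.} Fix $t\in(\frac12,1)$. By Lemma \ref{lem:block}, in $L^2(\Omega\times E;X_0)$ we have
\[\J G(t)=\sum_k\sigma_{n_k}\int_{t-b_k}^{t-a_k}\kappa_k(t-s,\cdot)V_k(s,\cdot)\,dW(s)+O(\eta).\]
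The variable $V_k(t,x)$ depends only on the Brownian motion up to time $t-a_{k-1}$, and $t-a_{k-1}<t-b_k$. Hence $V_k(s,x)-V_k(t,x)$ is an adapted integrand on $[t-b_k,t-a_k]$, and $V_k(t,x)$ can be taken out of an integral over this interval. The It\^o isometry, \eqref{eq:slow} and the bound $\|\sigma_{n_k}\|_2^2\le\mu(E)$ give
\begin{equation}\label{eq:output}
\J G(t)=\sum_k\sigma_{n_k}\zeta_k(t,\cdot)V_k(t,\cdot)+O(\eta)\qquad\text{in }L^2(\Omega\times E;X_0).
\end{equation}

\emph{Step 3: The lower bound.} The intervals $(a_k,b_k)$ are disjoint. So for fixed $t$ and $x$ the variables $\zeta_k(t,x)$ are independent standard Gaussians. Conditioning on their signs, we find for $x\in E_\e$ that
\[\E\Big\|\sum_k\sigma_{n_k}(x)\zeta_k(t,x)V_k(t,x)\Big\|\ge\sqrt{2/\pi}\ \E_{\e'}\Big\|\sum_k\sigma_{n_k}(x)\,\e_k'v_k(\e,\e')\Big\|.\]
Integrate over $E_\e$, move the integral inside the norm, and sum over $\e$. With \eqref{eq:output} and \eqref{eq:equi2} this yields
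\begin{align*}
\|\J G(t)\|_{L^1(\Omega\times E;X)}
&\ge\sqrt{2/\pi}\sum_{\e\in D_N}\E_{\e'}\Big\|\sum_k\Big(\int_{E_\e}\sigma_{n_k}\,d\mu\Big)\e_k'v_k(\e,\e')\Big\|-O(\eta)\\
&\ge\sqrt{2/\pi}\ c_0\,\mu(E)\Big\|\sum_k\e_k'v_k\Big\|_1-O(\eta).
\end{align*}
Integrate over $t\in(\frac12,1)$, use \eqref{eq:weak} and \eqref{eq:input}, and let $\eta\downarrow0$. We obtain \eqref{eq:dec} with constant $\sqrt{2\pi}K_E/c_0$, and Lemma \ref{lem:extra} completes the proof.
\end{proof}

\section{Conditional Gaussian sums}\label{sec:gauss}

The other necessary conditions all come from one discrete inequality. For $\theta\in D_N$ and $0\le k\le N$, let $Q_k(\theta)$ be the set of all $\theta'\in D_N$ which agree with $\theta$ in the first $k$ coordinates. Given a Banach space $Y$ and functions $f_0,\dots,f_N:D_N\to Y$, put
\[\Gamma f(\theta)=\sum_{k=0}^N2^{(k-N)/2}\sum_{\theta'\in Q_k(\theta)}\gamma_{k,\theta'}f_k(\theta').\]
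The covariance of the $k$-th summand is the average of $f_k\otimes f_k$ over $Q_k(\theta)$.

\begin{definition}
Let $p\in[1,\infty)$. We say that $Y$ satisfies $(D_p)$ if there is a constant $C$ such that for all $N$ and all $f_0,\dots,f_N:D_N\to Y$,
\[\E_\theta\E\|\Gamma f(\theta)\|^p\le C^p\,\E_\theta\E\Big\|\sum_{k=0}^Nr_kf_k(\theta)\Big\|^p .\]
\end{definition}

For $Y=\R$ and $p>2$ this is the dual form of Doob's maximal inequality. Part (2) of the next proposition is a discrete version of the characterisation of $(S_2)$ in \cite{LNVW}.

\begin{proposition}\label{prop:D}
Let $Y$ be a non-zero Banach space and let $p\in[1,\infty)$.
\begin{enumerate}[\rm(1)]
\item If $Y$ satisfies $(D_p)$, then $p\ge2$ and $Y$ has type $2$.
\item If $Y$ satisfies $(D_2)$, then $Y$ is isomorphic to a Hilbert space.
\item If $\ell^2(Y)$ satisfies $(D_p)$, then $Y$ is isomorphic to a Hilbert space.
\item If $Y$ is a UMD space satisfying $(D_p)$, then $Y$ satisfies $(S_p)$.
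\end{enumerate}
\end{proposition}

\begin{proof}
(1): Take $f_k=0$ for $k\ge1$. If $f_0$ is supported at one point, we get $2^{-N/2}\lesssim2^{-N/p}$ for all $N$, so $p\ge2$. Next let $y_1,\dots,y_M$ satisfy $\|y_i\|^2=m_i2^{-N}$, where the $m_i$ are positive integers with sum $2^N$. Let $f_0$ take the value $y_i/\|y_i\|$ at $m_i$ points, for each $i$. Then $\Gamma f(\theta)$ has the law of $\sum_i\gamma_iy_i$, and hence $\E\|\sum_i\gamma_iy_i\|\le C$. By density and homogeneity, $Y$ has type $2$.

(2): Fix $\theta^0\in D_N$ and let $f_k=\one_{\{\theta^0\}}y_k$. Put $Q_{N+1}(\theta^0)=\emptyset$. The set $Q_k(\theta^0)\setminus Q_{k+1}(\theta^0)$ has measure at least $2^{-k-1}$, and on it $\E\|\Gamma f(\theta)\|^2\ge2^{k-N}\|y_k\|^2$. Therefore
\[2^{-N-1}\sum_k\|y_k\|^2\le C^22^{-N}\E\Big\|\sum_kr_ky_k\Big\|^2 .\]
So $Y$ has cotype $2$. Now apply (1) and Kwapie\'n's theorem.

(3): Given $f_k:D_N\to Y$, define $F_k:D_N\to L^2(D_N;Y)$ by $F_k(\theta)(\vartheta)=f_k(\theta\vartheta)$, with coordinatewise multiplication. Then $\Gamma F(\theta)(\vartheta)$ has the law of $\Gamma f(\theta\vartheta)$. Hence, for every $\theta$,
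\[\E\|\Gamma F(\theta)\|^2=\E_\vartheta\E\|\Gamma f(\vartheta)\|^2,\qquad
\E\Big\|\sum_kr_kF_k(\theta)\Big\|^2=\E_\vartheta\E\Big\|\sum_kr_kf_k(\vartheta)\Big\|^2 .\]
The space $L^2(D_N;Y)$ embeds isometrically in $\ell^2(Y)$. By the Kahane--Khintchine inequalities, $(D_p)$ for $F$ gives $(D_2)$ for $f$, and (2) applies.

(4): By (1) and Proposition \ref{prop:known}(2) it suffices to prove
\begin{equation}\label{eq:diag}
\int_0^\infty\E\Big\|\sum_{n=1}^M\alpha_n\int_0^t2^{n/2}e^{-2^n(t-s)}G_n(s)\,dW(s)\Big\|^pdt\lesssim\int_0^\infty\E\Big\|\sum_{n=1}^Mr_nG_n(t)\Big\|^pdt
\end{equation}
for all signs $\alpha_n$ and all deterministic $G_n\in C_c(0,\infty)\otimes Y$, which we extend by zero.

For $j\in\mathbb Z$ let $\xi_{n,j}(t)$ be the part of the $n$-th stochastic integral where $2^{j-n-1}<t-s\le2^{j-n}$. For fixed $j$ and $t$ these Gaussian vectors are independent, and the covariance of $\xi_{n,j}(t)$ is at most
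\[2^ne^{-2^j}\int_{t-2^{j-n}}^tG_n(s)\otimes G_n(s)\,ds .\]
Consider the two dyadic grids
\[\mathscr D^i=\big\{2^{-l}\big([0,1)+m+(-1)^li/3\big):\ l,m\in\mathbb Z\big\},\qquad i=0,1.\]
At each scale their endpoints are at least a third of that scale apart. So $[t-2^{j-n},t]$ lies in an interval of length $2^{j-n+2}$ of one of the grids. Let $\xi_{n,j}^i(t)$ be independent centred Gaussian vectors whose covariances are the averages of $G_n\otimes G_n$ over the interval of $\mathscr D^i$ of that length which contains $t$. By covariance domination,
\[\Big\|\sum_n\alpha_n\xi_{n,j}(t)\Big\|_{L^p}\le c_j\sum_{i=0,1}\Big\|\sum_n\xi^i_{n,j}(t)\Big\|_{L^p},\qquad c_j^2=2^{j+2}e^{-2^j}.\]

Divide each interval of $\mathscr D^i$ of length $2^{j+2}$ into $2^N$ equal parts, $N\ge M$, and identify these with the points of $D_N$. If the $G_n$ are constant on the parts, then $(D_p)$, applied on each interval, gives
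\[\int_\R\E\Big\|\sum_n\xi_{n,j}^i(t)\Big\|^pdt\le C^p\int_\R\E\Big\|\sum_nr_nG_n(t)\Big\|^pdt .\]
By uniform approximation this holds for our $G_n$ as well. Since $\sum_{j\in\mathbb Z}c_j<\infty$, the estimate \eqref{eq:diag} follows.
\end{proof}

\begin{theorem}\label{thm:D}
Let the semigroup be diffusive, let $X$ be a Banach space, and suppose that \eqref{eq:SMR} holds on $(0,1)$ for some $p,q\in[1,\infty)$. Then $\ell^q(X)$ satisfies $(D_p)$.
\end{theorem}

\begin{proof}
Since $E$ is non-atomic, $Y=L^q(E;X)$ contains $\ell^q(X)$ isometrically. We prove $(D_p)$ for $Y$. Let $f_0,\dots,f_N:D_N\to Y$. By density we may assume that all $f_k(\theta)$ are constant on the sets of a finite partition $\Part$ of $E$ into sets of positive measure. Denote the value on $B\in\Part$ by $f_k^B(\theta)$. Let $0<\eta<1$. The constants in the error terms may depend on $N$, the $f_k$ and $\Part$.

\emph{Step 1: The integrand.} Start with $m_0=1$ and $a_{-1}=\frac14$. For $k=0,\dots,N$ in turn, choose a positive $b_k<\min\{a_{k-1},\eta2^{-m_k}\}$. Then choose $n_k$, $a_k$ and $\kappa_k$ by Lemma \ref{lem:block}, applied to $\Part$, $b_k$ and $\eta$. Then choose an integer $m_{k+1}>m_k$ such that
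\begin{equation}\label{eq:fast}
\|\kappa_k^2(\cdot,x)-\kappa_k^2(\cdot-u,x)\|_{L^1(\R)}\le\eta\qquad(x\in E,\ |u|\le2^{1-m_{k+1}}).
\end{equation}
By \eqref{eq:equi}, used with $N+1$ indices, we can take the $n_k$ so large that for all $B\in\Part$, all $k$ and all $\theta$,
\begin{gather}
\frac1{\mu(B)}\int_B\sigma_{n_k}\,d\mu\ge\frac{c_0}2,\label{eq:avg}\\
\Big\|\sum_k\phi_{n_k}f_k(\theta)\Big\|_Y^q\le\E\Big\|\sum_kr_kf_k(\theta)\Big\|_Y^q+\eta.\label{eq:in2}
\end{gather}
For $1\le k\le N$ let $\theta_k(s)=(-1)^{\lfloor2^{m_k}s\rfloor}$. As $m_1\ge2$, the point $\theta(s)\in D_N$ is uniformly distributed both for $s\in(0,1)$ and for $s\in(\frac12,1)$. We use the deterministic integrand
\[G(s)=\sum_{k=0}^N\phi_{n_k}f_k(\theta(s)).\]

\emph{Step 2: The solution.} Let $t\in(\frac12,1)$. By Lemma \ref{lem:block}, up to an error $O(\eta)$ in $L^2(\Omega\times E;X)$, the function $\J G(t)$ equals
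\begin{equation}\label{eq:out2}
\sum_{k=0}^N\sigma_{n_k}\sum_{\theta'\in D_N}\Big(\int_0^t\kappa_k(t-s,\cdot)\one_{\{\theta(s)=\theta'\}}\,dW(s)\Big)f_k(\theta').
\end{equation}
For fixed $t$ and $x$ these Wiener integrals have disjointly supported integrands. They are therefore independent, with variances
\[w_k(t,x,\theta')=\int_\R\kappa_k^2(t-s,x)\one_{\{\theta(s)=\theta'\}}\,ds .\]

Call $t$ \emph{good} if, for every $k$, the functions $\theta_1,\dots,\theta_k$ are constant on $[t-b_k,t]$. By the choice of $b_k$, the other $t\in(\frac12,1)$ form a set of measure $O(\eta)$. Let $t$ be good. Then $w_k(t,x,\theta')=0$ unless $\theta'\in Q_k(\theta(t))$. For such $\theta'$ and $s\in[t-b_k,t]$ we have
\[\one_{\{\theta(s)=\theta'\}}=2^{k-N}\prod_{i>k}\big(1+\theta_i'\theta_i(s)\big).\]
Every non-constant monomial in this product has mean zero on each dyadic interval of length $2^{1-m_{k+1}}$. By \eqref{eq:fast}, its integral against $\kappa_k^2(t-\cdot,x)$ is at most $\eta$ in modulus. Hence $|w_k(t,x,\theta')-2^{k-N}|\le\eta$.

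\emph{Step 3: The lower bound.} For good $t$ and $B\in\Part$ put
\[h_B(t)=\frac1{\mu(B)}\int_B\E\|\J G(t)(x)\|\,d\mu(x).\]
In \eqref{eq:out2} replace the non-zero standard deviations $w_k^{1/2}$ by $2^{(k-N)/2}$. As $\|\sigma_{n_k}\|_2^2\le\mu(E)$, the resulting error is $O(\eta^{1/2})$. Now move the integral over $B$ inside the norm, and use \eqref{eq:avg} and the contraction principle. This gives
\[h_B(t)\ge\tfrac12c_0\,\E\|\Gamma f^B(\theta(t))\|-O(\eta^{1/2}).\]
On the other hand, the inequalities of Jensen and Minkowski show that
\[\Big(\sum_{B\in\Part}\mu(B)h_B(t)^q\Big)^{1/q}\le\E\|\J G(t)\|_Y\le\|\J G(t)\|_{L^p(\Omega;L^q(\O;X))}.\]
Take $p$-th powers, integrate over the good $t$, use \eqref{eq:SMR} and \eqref{eq:in2}, and let $\eta\downarrow0$. We arrive at
\[\frac12\Big(\frac{c_0}2\Big)^p\,\E_\theta\Big(\sum_{B\in\Part}\mu(B)\big(\E\|\Gamma f^B(\theta)\|\big)^q\Big)^{p/q}\le K^p\,\E_\theta\Big(\E\Big\|\sum_kr_kf_k(\theta)\Big\|_Y^q\Big)^{p/q}.\]
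The Kahane--Khintchine inequalities, first in $X$ and then in $Y$, turn this into $(D_p)$.
\end{proof}

\section{The $H^\infty$-calculus}\label{sec:calc}

To apply Proposition \ref{prop:known}(1) we need the following auxiliary fact. It is known for interpolation spaces between a UMD space and a Hilbert space, and for UMD lattices (see \cite{Hyt,Xu}); for the Walsh and Ornstein--Uhlenbeck semigroups see \cite{Nee}. We include a proof in the generality needed here. It combines Pisier's use of Rota's theorem to prove analyticity \cite{Pis} with the diagonal semigroup on a Rademacher space, as in \cite{AB}.

\begin{proposition}\label{prop:calc}
Let $-A$ generate a symmetric sub-Markovian semigroup, let $X$ be a UMD space and let $q\in(1,\infty)$. Then, on the closure of its range, the extension of $A$ to $Z=L^q(\O;X)$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$.
\end{proposition}

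\begin{proof}
By transference, $A$ has a bounded $H^\infty$-calculus of some angle \cite{HP}. By \cite[Proposition 5.1]{KW} it remains to prove $R$-sectoriality of angle less than $\pi/2$. For this it suffices that the operators $(\pm i+tA)^{-1}$, $t>0$, exist and are $R$-bounded on $Z$ \cite[Theorem 2.20]{KuWe}.

Fix $h>0$. On $\O\times\{-1,1\}$ the operator
\[F(\cdot,e)\mapsto T_hF(\cdot,e)+\tfrac12(1-T_h\one)\big(F(\cdot,1)+F(\cdot,-1)\big)\]
is symmetric and Markovian, and it acts as $T_h$ on functions which are odd in $e$. Rota's theorem \cite[Chapter IV]{Ste} therefore gives $T_{2lh}=\Pi\,\E_l\,\iota$ for $l\ge0$. Here the $\E_l$ are conditional expectations with respect to decreasing $\sigma$-algebras on some measure space, and $\iota$ and $\Pi$ are contractive on the $X$-valued $L^q$-spaces. By the Bourgain--Stein inequality \cite[Section 4.2]{HNVW1}, the $\E_l$ are $R$-bounded with a constant $C_0=C_0(q,X)$. By strong continuity, $\{T_t:t\ge0\}$ is $R$-bounded with the same constant.

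Let $t_1,\dots,t_M$ be positive rationals. On the space of sums $z=\sum_{m\le M}r_mz_m$ with $z_m\in Z$, equipped with the $L^q$-norm, consider the semigroup $\mathscr T_sz=\sum_mr_mT_{st_m}z_m$. It is bounded by $C_0$. Denote its generator by $-\mathscr A$. Choose $h$ such that $\pi t_m=2hl_m$ with integers $l_m$, and let $P_j$ act as $\E_{jl_m}$ on the $m$-th coordinate. Then
\[\mathscr T_{j\pi}=\Pi P_j\iota,\qquad\|P_j\|\le C_0,\qquad P_iP_j=P_{\max\{i,j\}}.\]
The non-zero vectors among $y_j=(P_j-P_{j+1})\iota z$ thus form a basic sequence with constant at most $2C_0$. They lie in a space which is finitely representable in the superreflexive space $\ell^q(X)$. By the Gurarii--James theorem \cite{Jam}, there are $r<\infty$ and $C$, depending only on $q$ and $X$, such that
\[\Big(\sum_{j<n}\|y_j\|^r\Big)^{1/r}\le C\Big\|\sum_{j<n}y_j\Big\|\le2CC_0\|z\|.\]
Fix $n\ge(2CC_0)^r$. Then for every $z$ there is a $j<n$ with $\|\mathscr T_{j\pi}z-\mathscr T_{(j+1)\pi}z\|\le\|z\|$.

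Let $z$ be in the domain of $\mathscr A$ and put $w=(\pm i+\mathscr A)z$. Differentiating $e^{\mp is}\mathscr T_sz$ shows that $\|\mathscr T_{j\pi}z-(-1)^jz\|\le C_0\pi n\|w\|$ for $j\le n$. Hence $2\|z\|\le\|z\|+2C_0\pi n\|w\|$, that is,
\[\|z\|\le2C_0\pi n\,\|(\pm i+\mathscr A)z\|.\]
The scalar semigroup is bounded analytic on $L^q(\O)$ \cite{Cow,Ste}, so $\pm i+\mathscr A$ has dense range. It is therefore invertible, with a bound independent of $M$ and the $t_m$. This is the required $R$-boundedness for rational $t$, and the general case follows by continuity.
\end{proof}

\section{Stochastic maximal regularity of diffusions}\label{sec:main}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $-A$ generate a diffusive symmetric sub-Markovian semigroup, let $X$ be a non-zero Banach space, and let $p,q\in[1,\infty)$. The following assertions are equivalent:
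\begin{enumerate}[\rm(1)]
\item The estimate \eqref{eq:SMR} holds on $I=(0,1)$.
\item The estimate \eqref{eq:SMR} holds on $I=\R_+$.
\item One of the following conditions is satisfied:
\begin{enumerate}[\rm(a)]
\item $p,q>2$ and $X$ is a UMD space with type $2$ satisfying $(S_p)$;
\item $p\ge q=2$ and $X$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{enumerate}
The implication {\rm(3)$\Rightarrow$(2)} holds for every symmetric sub-Markovian semigroup.
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1): This is clear.

(1)$\Rightarrow$(3): By Theorem \ref{thm:UMD}, $X$ is a UMD space. By Theorem \ref{thm:D}, $\ell^q(X)$ satisfies $(D_p)$. We apply Proposition \ref{prop:D}. By part (1), $p\ge2$ and $\ell^q(X)$ has type $2$, so $q\ge2$ and $X$ has type $2$. If $p=2$, then $\ell^q(X)$ is isomorphic to a Hilbert space by part (2), which gives (b). If $q=2$, part (3) gives (b). If $p,q>2$, part (4) gives (a).

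(3)$\Rightarrow$(2): In both cases $Z=L^q(\O;X)$ is a UMD space with type $2$. It satisfies $(S_p)$ by \eqref{eq:Fubini} in case (a), and by Proposition \ref{prop:known}(3) in case (b). Being reflexive, $Z$ is the direct sum of the kernel of $A$ and the closure of its range. On the first summand $A^{1/2}T_t$ vanishes. On the second we apply Propositions \ref{prop:calc} and \ref{prop:known}(1).
\end{proof}

Thus the estimate for one diffusion implies the whole linear theory, including its deterministic part.

\begin{corollary}
Suppose that \eqref{eq:SMR} holds on $(0,1)$ for one diffusive semigroup. Then every injective sectorial operator on $X$ with a bounded $H^\infty$-calculus of angle less than $\pi/2$ has both stochastic and deterministic maximal $L^p$-regularity. The same holds on $L^q(\O';X)$ for every symmetric sub-Markovian semigroup on any $\sigma$-finite measure space $\O'$.
\end{corollary}

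\begin{proof}
The stochastic statements follow from Theorem \ref{thm:main} and Proposition \ref{prop:known}. On a UMD space, a bounded $H^\infty$-calculus of angle less than $\pi/2$ implies deterministic maximal regularity \cite{KW}. Together with Proposition \ref{prop:calc} this gives the rest.
\end{proof}

The case $X=\ell^4$ of the next corollary recovers the counterexample of \cite{NVW15}.

\begin{corollary}
Let $X$ be a UMD space with type $2$ and let $p\in[2,\infty)$. Then $\ell^2(X)$ satisfies $(S_p)$ if and only if $X$ is isomorphic to a Hilbert space.
\end{corollary}

\begin{proof}
If $\ell^2(X)$ satisfies $(S_p)$, then so does $L^2(\R;X)$, by approximation with simple functions. Propositions \ref{prop:calc} and \ref{prop:known}(1) then give \eqref{eq:SMR} for the heat semigroup with $q=2$, and Theorem \ref{thm:main} applies. The converse is contained in Proposition \ref{prop:known}(3).
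\end{proof}

\begin{remark}
Some non-degeneracy assumption on the semigroup is needed in Theorem \ref{thm:main}. If $A$ is bounded on $L^1(\O)$ and $p,q\ge2$, then (1) holds for every $X$ with martingale type $2$.
\end{remark}

\section{The heat equation in mixed-norm spaces}

Krylov's estimate is usually stated for the gradient of the solution. Outside UMD spaces the Riesz transforms are unbounded, so this version needs a comment of its own. For $\vec q\in[1,\infty)^d$ write
\[L^{\vec q}(X)=L^{q_1}(\R;L^{q_2}(\R;\dots L^{q_d}(\R;X)\dots)).\]

\begin{theorem}\label{thm:heat}
Let $X$ be a non-zero Banach space and let $p,q_1,\dots,q_d\in[1,\infty)$. The following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item There is a constant $K$ such that, for all elementary $G$, the solution of $dU=\Delta U\,dt+G\,dW$, $U(0)=0$, on $\R^d$ satisfies
\[\sum_{i=1}^d\|\partial_iU\|_{L^p(\R_+\times\Omega;L^{\vec q}(X))}\le K\|G\|_{L^p(\R_+\times\Omega;L^{\vec q}(X))}.\]
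\item All terms of the list $p,q_1,\dots,q_d$ are at least $2$, and $X$ is a UMD space with type $2$ satisfying $(S_p)$. Moreover, if a term of the list equals $2$, then so do all later terms, and $X$ is isomorphic to a Hilbert space.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2): First let $d=1$, and redefine $Jf(t)=\partial e^{t\Delta}f$. The only properties of $J$ used in Sections \ref{sec:diff}--\ref{sec:gauss} are \eqref{eq:L2}, \eqref{eq:L4} and the bound \eqref{eq:comm} for small $t$. For the new $J$ the first is Plancherel's identity and the second is the classical Littlewood--Paley inequality. In the third, the multiplier has the form $v=e^{\delta\Delta}v_0$ with $v_0$ bounded, so $v$ is Lipschitz. If $g_t$ denotes the heat kernel, Young's inequality gives
\[\|J(v\phi_n)(t)-vJ\phi_n(t)\|_2\le\|v'\|_\infty\|\phi_n\|_2\int_\R|yg_t'(y)|\,dy\le C.\]
Hence the implication (1)$\Rightarrow$(3) of Theorem \ref{thm:main} holds for the new $J$.

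Now let $d$ be arbitrary and fix $i$. Dilating the variables other than $x_i$, we see that the estimate for $\partial_iU$ holds with the same constant when $\Delta$ is replaced by $\partial_i^2+\delta\sum_{j\neq i}\partial_j^2$, for any $\delta>0$. As $\delta\downarrow0$, the corresponding processes $\partial_iU$ converge in $L^2((0,1)\times\Omega\times\R^d;X)$, by the It\^o isometry and dominated convergence. By Fatou's lemma the estimate holds on $(0,1)$ for the equation $dU=\partial_i^2U\,dt+G\,dW$.

Take integrands which depend on $x_1,\dots,x_{i-1}$ through a fixed scalar factor. By density we obtain the one-dimensional estimate with exponents $p$ and $q_i$ and values in
\[X_i=L^{q_{i+1}}(\R;\dots L^{q_d}(\R;X)\dots),\]
where $X_d=X$. So each triple $(p,q_i,X_i)$ satisfies (a) or (b) of Theorem \ref{thm:main}. These conditions, for $i=1,\dots,d$, give (2).

(2)$\Rightarrow$(1): The space $L^{\vec q}(X)$ is a UMD space with type $2$. It satisfies $(S_p)$, as one sees by applying Proposition \ref{prop:known}(3) and \eqref{eq:Fubini} from the innermost exponent outwards. On this space $-\Delta$ has a bounded $H^\infty$-calculus of angle $0$ and the Riesz transforms are bounded. Both facts follow from Mihlin's theorem in UMD spaces \cite[Chapter 5]{HNVW1} and the extension of singular convolution operators to mixed norms \cite{BCP}. Now apply Proposition \ref{prop:known}(1).
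\end{proof}

\begin{example}
Consider the scalar heat equation in the plane. The estimate of Theorem \ref{thm:heat} holds in $L^4(\R;L^2(\R))$ exactly when $p>2$. In $L^2(\R;L^4(\R))$ it fails for every $p$.
\end{example}

\end{document}
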